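\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\He}{\widehat{\mathcal{H}}}
\newcommand{\SD}{\widehat{\mathbf{S}}}
\newcommand{\Scat}{\widehat{\mathcal{S}}}
\newcommand{\onel}{\mathbf{1}_{\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kq}{K_0^{\Q(q)}}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}

\title[Lattice paths and the affine $q$-Schur algebra]
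{Lattice paths and the categorification of the affine $q$-Schur algebra
$\widehat{\mathbf{S}}(n,r)$ for $3\leq r<n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mackaay and Thiel's theorem that the $2$-category
$\Scat(n,r)_{[y]}$ categorifies the affine $q$-Schur algebra for $3\leq r<n$.
Soergel bimodules and their diagrammatics are replaced by an action on
finite-dimensional vector spaces spanned by paths in $\Z^r$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A $q$-Schur algebra is obtained from an idempotented quantum group by killing
all but finitely many weights. The same operation makes sense for the
$2$-categories of Khovanov and Lauda~\cite{KL10} and Rouquier~\cite{Rou08}.
Mackaay, Sto\v si\'c and Vaz~\cite{MSV13} showed that in finite type $A$ it
commutes with taking Grothendieck groups. Mackaay and Thiel then defined an
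affine quotient $\Scat(n,r)_{[y]}$, depending on a variable $y$ of degree two,
and proved in \cite[Theorem 6.4]{MT13} that the natural map
\[
\gamma\colon \SD(n,r)\to \Kq(\Kar\Scat(n,r)_{[y]})
\]
is an isomorphism for $3\leq r<n$.

Surjectivity is inherited from a general result of Khovanov and Lauda. The
difficulty is injectivity. When a $1$-morphism is killed, its direct summands
die with it, so the quotient might be too small. For this reason even Webster's
determination of the Grothendieck group of the whole $2$-category~\cite{Web16}
does not by itself settle the question. The proof in~\cite{MT13} rests on
H\"arterich's categorification of the affine Hecke algebra and on the
Elias--Williamson presentation of Soergel bimodules. It extends both to the
extended affine Weyl group, and then constructs two functors: one from the
extended Soergel calculus to $\Scat(n,r)_{[y]}$, and one from
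$\Scat(n,r)_{[y]}$ to extended singular Soergel bimodules.

We prove the same theorem without any of these. The argument has two steps:
\begin{itemize}
\item We let $\Scat(n,r)_{[y]}$ act on spaces of paths in $\Z^r$. Dots act
diagonally, a crossing moves a path across a unit square, and cups and caps
insert and delete a backtrack. The relations come down to an identity for
squares and the residue theorem. Counting paths recovers tensor space at $q=1$.
\item We show that $q=1$ is enough. A non-zero kernel of $\gamma$ would meet
the Hecke algebra $1_r\SD(n,r)1_r$. That algebra has a basis of integral
elements which carry one fixed basis vector of tensor space to distinct basis
vectors, so counting paths separates them.
\end{itemize}

\begin{rem*}
We quote two results, both of which are also used in~\cite{MT13}: the
description of $\SD(n,r)$ by Green and Doty--Green (Theorem~\ref{thm:DG}), and
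Khovanov and Lauda's upper bounds for $2$-hom spaces and Grothendieck groups
(Theorem~\ref{thm:KL}). Neither says that any $1$-morphism is non-zero. From
\cite{MT13} we take only definitions. Its results on Soergel bimodules have
their own interest and are not reproved here.
\end{rem*}

The ingredients of our action have well-known origins. Path spaces with weighted
cups and caps are those of Jones's graph planar algebras~\cite{Jon00}. The
formula for a crossing is the polynomial representation of the KLR
algebra~\cite{KL09,Rou08}, evaluated at points. The weights are modeled on torus
localization in the flag variety $2$-representation of~\cite{KL10}; similar
expressions occur in the evaluation of foams~\cite{RW20}. Separating the
eigenvalues of the dots in order to simplify a categorical action is the method
of~\cite{Web16} and~\cite{BSW20}, and we write bubbles as generating series
as in the latter paper. Our contribution is the observation that this ungraded,
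semisimple model suffices for the theorem, together with a direct verification
of its relations.

There are four sections:
\begin{itemize}
\item Section~\ref{sec:alg} contains two lemmas on $\SD(n,r)$.
\item Section~\ref{sec:cat} recalls the definition of $\Scat(n,r)_{[y]}$.
\item Section~\ref{sec:paths} constructs the action on paths.
\item Section~\ref{sec:K0} deduces that $\gamma$ is an isomorphism.
\end{itemize}

\section{The affine $q$-Schur algebra}\label{sec:alg}

\subsection{Notations}
Fix $3\leq r<n$. The letters $i,j,k$ used as \emph{colors} belong to $\Z/n\Z$.
Let $\alpha_i\in\Z^n$ have entry $1$ in position $i$, entry $-1$ in position
$i+1$ and zeros elsewhere. For $\lambda\in\Z^n$ put
$\bar\lambda_i=\lambda_i-\lambda_{i+1}$. Let $\Lambda(n,r)$ be the set of
$\lambda\in\Z_{\geq0}^n$ with sum $r$, and write $(1^r)$ for its element
$(1,\dots,1,0,\dots,0)$.

The \emph{weight} of $t\in\Z^r$ is the element $\wt(t)\in\Lambda(n,r)$ whose
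$i$th entry is the number of $a$ with $t_a\equiv i \bmod n$. We write
$t^{\pm a}$ for the result of adding $\pm1$ to the $a$th entry of $t$. The point
$o=(1,2,\dots,r)$ has weight $(1^r)$.

\subsection{Tensor space}
Green's tensor space $V^{\otimes r}$ has a $\Q(q)$-basis $\{e_t\}_{t\in\Z^r}$.
Let $1_\lambda$ be the projection onto the span of the $e_t$ of weight
$\lambda$, and put $1_r=1_{(1^r)}$. The Chevalley generators act by
\begin{equation}\label{eq:action}
E_ie_t=\sum_{a:\,t_a\equiv i+1}q^{\sum_{c>a}h_i(t_c)}\,e_{t^{-a}},\qquad
F_ie_t=\sum_{a:\,t_a\equiv i}q^{-\sum_{c<a}h_i(t_c)}\,e_{t^{+a}},
\end{equation}
where $h_i(m)$ is $1$ if $m\equiv i$, is $-1$ if $m\equiv i+1$, and is $0$
otherwise. These operators commute with a right action of the extended affine
Hecke algebra $\He$ of type $\widehat A_{r-1}$, and
$\SD(n,r)=\operatorname{End}_{\He}(V^{\otimes r})$. For the following facts see
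\cite{Gre99} and \cite[Sections 1.3, 1.4 and Theorem 2.6.1]{DG07}.

\begin{thm}[Green, Doty--Green]\label{thm:DG}\hfill
\begin{enumerate}
\item[(a)] The $\He$-module $1_\lambda V^{\otimes r}$ is isomorphic to
$x_\lambda\He$, where $x_\lambda$ is the sum of the standard basis elements of
$\He$ over the Young subgroup of $\lambda$. The module $1_rV^{\otimes r}$ is
free on $e_o$.
\item[(b)] The algebra $\SD(n,r)$ is presented by the generators
$1_\lambda,E_i,F_i$, the relations of the idempotented quantum group
$\dot{\mathbf U}(\widehat{\mathfrak{gl}}_n)$ with weights in $\Z^n$ (the weight,
commutator and Serre relations), and the relations $1_\lambda=0$ for
$\lambda\notin\Lambda(n,r)$.
\end{enumerate}
\end{thm}

\subsection{Reduction to the Hecke algebra}

\begin{lem}\label{lem:corner}
A non-zero two-sided ideal of $\SD(n,r)$ contains a non-zero element of
$1_r\SD(n,r)1_r$.
\end{lem}

\begin{proof}
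The square of $x_\lambda$ is a non-zero multiple of $x_\lambda$, so
$x_\lambda\He$ is a direct summand of $\He$. Hence
$1_\lambda=f_\lambda1_rf'_\lambda$ for some $f_\lambda,f'_\lambda\in\SD(n,r)$.
Every $\xi$ in the ideal satisfies
$\xi=\sum_{\lambda,\mu}f_\lambda(1_rf'_\lambda\xi f_\mu1_r)f'_\mu$. If
$\xi\neq0$, one of the elements in parentheses is non-zero.
\end{proof}

Call an element of $\SD(n,r)$ \emph{integral} if it is a $\Z[q,q^{-1}]$-linear
combination of monomials in the generators.

\begin{lem}\label{lem:basis}
The algebra $1_r\SD(n,r)1_r$ has a basis of integral elements $T_t$, indexed by
the $t\in\Z^r$ of weight $(1^r)$, such that $T_te_o=e_t$.
\end{lem}

\begin{proof}
Let $s_i$ be the permutation of $\Z$ which exchanges $m$ and $m+1$ for all
$m\equiv i$, acting on $\Z^r$ entry by entry. Suppose that the entries of $u$
are distinct modulo $n$. By~\eqref{eq:action}, the vector $e_{s_iu}$ equals
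\[
e_u,\qquad F_ie_u,\qquad E_ie_u\qquad\text{or}\qquad (F_iE_i-q^{\pm1})e_u,
\]
according to whether neither, only the first, only the second, or both of the
residues $i,i+1$ occur in $u$. So for every $w$ in the group generated by the
$s_i$, some integral element carries $e_o$ to $e_{wo}$.

This group consists of the permutations of $\Z$ with $w(m+n)=w(m)+n$ and
$\sum_{m=1}^n(w(m)-m)=0$; see \cite[Proposition 1.1.2]{DG07}. Given $t$ of
weight $(1^r)$, put $w(m)=t_m$ for $1\leq m\leq r$ and $w(m)=m$ for $r<m<n$.
Since $r<n$, we are still free to choose $w(n)\in n\Z$ so that the sum
vanishes. Then $wo=t$, which gives $T_t$ after multiplying by $1_r$ on both
sides.

By Theorem~\ref{thm:DG}(a), the map $\xi\mapsto\xi e_o$ from $1_r\SD(n,r)1_r$
to $1_rV^{\otimes r}$ is injective. The $T_t$ are mapped to a basis, so they
form one.
\end{proof}

\section{The affine Schur quotient}\label{sec:cat}

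\subsection{The $2$-category $\U_{[y]}$}
We transcribe the definition of $\U(\widehat{\mathfrak{gl}}_n)_{[y]}$ in
\cite[Section 3]{MT13} from pictures into formulas, keeping all signs. We
shorten its name to $\U_{[y]}$ and write $\F_i$ for $\E_{-i}$.

The objects are the $\lambda\in\Z^n$. The $1$-morphisms are finite direct sums
of grading shifts of \emph{words}, that is, of composites of the
$\E_i\onel\colon\lambda\to\lambda+\alpha_i$ and
$\F_i\onel\colon\lambda\to\lambda-\alpha_i$. The $2$-morphisms are generated
over $\Q[y]$, where $\deg y=2$, by
\[
\begin{array}{lll}
\text{dots}& x\colon\E_i\onel\to\E_i\onel&\text{of degree }2,\\
\text{crossings}&\psi\colon\E_i\E_j\onel\to\E_j\E_i\onel
   &\text{of degree }-\alpha_i\cdot\alpha_j,\\
\text{cups and caps}&\eta\colon\onel\to\F_i\E_i\onel,\quad
   \eps'\colon\F_i\E_i\onel\to\onel&\text{of degree }1+\bar\lambda_i,\\
&\eta'\colon\onel\to\E_i\F_i\onel,\quad
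   \eps\colon\E_i\F_i\onel\to\onel&\text{of degree }1-\bar\lambda_i,
\end{array}
\]
modulo the relations below. Between shifted words one keeps only the
$2$-morphisms of total degree zero. Subscripts on $x$ and $\psi$ count strands
from the left. The sideways crossings are
\begin{align*}
\sigma&=(\F_j\E_i\eps)\circ(\F_j\psi\F_j)\circ(\eta\E_i\F_j)
   \colon\E_i\F_j\to\F_j\E_i,\\
\sigma'&=(\eps'\E_i\F_j)\circ(\F_j\psi\F_j)\circ(\F_j\E_i\eta')
   \colon\F_j\E_i\to\E_i\F_j.
\end{align*}

\medskip\noindent
(R1) \emph{Biadjointness and cyclicity.} Each of the pairs $(\eta,\eps)$ and
$(\eta',\eps')$ satisfies the zigzag identities. Rotating $x$ or $\psi$ by a
half turn gives the same result with either pair. These rotations are the
downward dot and crossing.

\medskip\noindent
(R2) \emph{KLR relations.} Put $Q_{ii}=0$,
$Q_{i,i+1}(z,z')=Q_{i+1,i}(z',z)=z'-z-\delta_{in}y$, and $Q_{ij}=1$ in all other
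cases. On $\E_i\E_j$ and on $\E_i\E_j\E_k$, respectively,
\begin{gather*}
\psi x_1-x_2\psi=x_1\psi-\psi x_2=\delta_{ij},\qquad \psi^2=Q_{ij}(x_1,x_2),\\
\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2
 =\delta_{ik}\,\frac{Q_{ij}(x_1,x_2)-Q_{ij}(x_3,x_2)}{x_1-x_3}.
\end{gather*}

\medskip\noindent
(R3) \emph{Bubbles.} Fix $i$ and $\lambda$. For $m\geq0$ consider the
endomorphisms $\beta_m=\eps x^m\eta'$ and $\beta'_m=\eps'x^m\eta$ of $\onel$.
The series $\beta(z)=\sum_{m\in\Z}\beta_mz^{-m-1}$ and
$\beta'(z)=\sum_{m\in\Z}\beta'_mz^{-m-1}$ satisfy
\begin{gather*}
\beta(z)=(-1)^{\lambda_{i+1}}z^{-\bar\lambda_i}+\cdots,\qquad
\beta'(z)=-(-1)^{\lambda_{i+1}}z^{\bar\lambda_i}+\cdots,\\
\beta(z)\beta'(z)=-1,
\end{gather*}
where the omitted terms involve lower powers of $z$. These conditions also
define the \emph{fake bubbles}, those with $m<0$, in terms of the real ones.

\medskip\noindent
(R4) \emph{Curls.} On $\E_i\onel$ and on $\onel\E_i$, respectively,
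\begin{align*}
(\E_i\eps)\circ(\psi\F_i)\circ(\E_i\eta')&=-\sum_{m\geq0}x^m\beta_{-m-1},\\
(\eps'\E_i)\circ(\F_i\psi)\circ(\eta\E_i)&=\sum_{m\geq0}\beta'_{-m-1}x^m.
\end{align*}

\medskip\noindent
(R5) \emph{Commutators.} On $\E_i\F_j\onel$ and on $\F_j\E_i\onel$,
respectively,
\begin{align*}
\sigma'\sigma&=1+\delta_{ij}\sum_{l,m\geq0}\beta'_{-l-m-2}\;x^l\eta'\eps x^m,\\
\sigma\sigma'&=1+\delta_{ij}\sum_{l,m\geq0}\beta_{-l-m-2}\;x^l\eta\eps'x^m.
\end{align*}
The sums in (R4) and (R5) are finite by (R3).

\subsection{The $2$-category $\Scat(n,r)_{[y]}$}

\begin{defn}[\cite{MT13}]
Setting the identity of $\onel$ equal to zero in $\U_{[y]}$, for every
$\lambda\notin\Lambda(n,r)$, gives $\Scat(n,r)_{[y]}$. Setting $y=0$ in
$\U_{[y]}$ and in $\Scat(n,r)_{[y]}$ gives $\U$ and $\Scat(n,r)$.
\end{defn}

We write $\Kar$ for the Karoubi envelope and $K_0$ for the split Grothendieck
group, on which $q$ acts by the grading shift. We put
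$\Kq=K_0\otimes_{\Z[q,q^{-1}]}\Q(q)$.

\begin{thm}[Khovanov--Lauda]\label{thm:KL}\hfill
\begin{enumerate}
\item[(a)] The graded space of $2$-morphisms between two words in $\U_{[y]}$ is
bounded below and finite-dimensional in each degree.
\item[(b)] In $\Kq(\Kar\U)$ the classes $[\onel]$, $[\E_i\onel]$, $[\F_i\onel]$
satisfy the relations of $\dot{\mathbf U}(\widehat{\mathfrak{gl}}_n)$, and the
classes of words span.
\end{enumerate}
\end{thm}

\begin{rem}
Let us match this with the literature. Part (a) expresses the spanning set of
\cite[Section 3.2]{KL10}: one diagram for each matching of the endpoints,
multiplied by dots and by bubbles of positive degree. The proof is an induction
on the number of crossings. It is written over a field, but of the $Q_{ij}$
with $i\neq j$ it uses only that they are polynomials with invertible leading
coefficients, so it applies over $\Q[y]$. Graded ground rings of this kind are
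the setting of \cite[Section 2]{BWW25}.

Part (b) is \cite[Theorem 1.1]{KL10}. For arbitrary scalars in the $Q_{ij}$,
which covers the signs above, see \cite[Section 11]{BE17} with all indices even.
The presentation used there is equivalent to ours up to rescaling the
generators~\cite{Bru16,Lau20}. The choice of weight lattice does not matter:
both parts concern the $1$-morphisms with a fixed source $\lambda$, and after
rescaling the category of these depends only on the integers $\bar\lambda_i$.
\end{rem}

\section{A $2$-representation on lattice paths}\label{sec:paths}

\subsection{Path spaces}
Make $\Z^r$ into a quiver with an arrow $s\to s^{+a}$ for every $s$ and every
$1\leq a\leq r$. This arrow has \emph{direction} $a$ and \emph{color}
$i=s_a\bmod n$, and we call the pair $A=(a,i)$ its \emph{label}. For an arrow
$s\to t$ of color $i$ we have $\wt(s)=\wt(t)+\alpha_i$.

Let $X=X_1\cdots X_m\onel$ be a word. A \emph{path of type $X$} is a sequence of
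vertices $(t^0,\dots,t^m)$ with $\wt(t^m)=\lambda$, such that there is an arrow
$t^{l-1}\to t^l$ of color $i$ whenever $X_l=\E_i$, and an arrow
$t^{l-1}\leftarrow t^l$ of color $i$ whenever $X_l=\F_i$. Let $P_{s,t}(X)$ be
the $\Q$-vector space with basis the paths of type $X$ from $t^0=s$ to $t^m=t$.
Reading $X$ as a monomial in $\SD(n,r)$, we see from~\eqref{eq:action} that
\begin{equation}\label{eq:count}
\dim P_{s,t}(X)=\bigl(\text{the coefficient of $e_s$ in $Xe_t$}\bigr)\big|_{q=1}.
\end{equation}

Let $\Pa$ be the $2$-category with objects $\lambda\in\Z^n$ and with words as
$1$-morphisms, in which a $2$-morphism $X\to Y$ is a family of linear maps
$P_{s,t}(X)\to P_{s,t}(Y)$, one for each pair $s,t$. Horizontal composition
comes from concatenating paths:
\[
P_{s,t}(XY)=\bigoplus_uP_{s,u}(X)\otimes P_{u,t}(Y).
\]

\subsection{The images of the generators}
Choose distinct rational numbers $z_1,\dots,z_r$. For distinct labels $A=(a,i)$
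and $B=(b,j)$ put
\[
g_{AB}=\begin{cases}(z_a-z_b)^{-1}&\text{if }j=i,\\
z_b-z_a&\text{if }j=i+1,\\ 1&\text{otherwise,}\end{cases}
\qquad
d_{AB}=\begin{cases}(z_a-z_b)^{-1}&\text{if }j=i,\\
0&\text{otherwise.}\end{cases}
\]
To an arrow $s\to t$ with label $A=(a,i)$ attach the non-zero number
\[
v(s,t)=\prod_{c\neq a}g_{A,(c,s_c)}.
\]

\begin{lem}\label{lem:square}
Let $s\xrightarrow{A}u\xrightarrow{B}t$ and
$s\xrightarrow{B}u'\xrightarrow{A}t$ be the two ways around a unit square. Then
\[
\frac{v(s,u)}{v(u',t)}=g_{AB}\,g_{BA}=\frac{v(s,u')}{v(u,t)}.
\]
\end{lem}

\begin{proof}
Let $A=(a,i)$ and $B=(b,j)$. The products $v(s,u)$ and $v(u',t)$ differ only in
the factor $c=b$, which is $g_{AB}$ in the first and $g_{A,(b,j+1)}$ in the
second. In each of the cases $j=i$, $j=i-1$ and $j\notin\{i,i-1\}$, the
definition gives $g_{A,(b,j+1)}=g_{BA}^{-1}$. This proves the first equality,
and the second is symmetric.
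\end{proof}

When a path has only forward steps and its starting point is understood, we
denote it by the list $[A,B,\dots]$ of its labels. Send $y$ to $0$ and the
generators to the following maps, where $A=(a,i)$:
\begin{equation}\label{eq:def}
\begin{aligned}
x[A]&=z_a[A],&
\psi[A,B]&=g_{AB}[B,A]+d_{AB}[A,B],\\
\eta(t)&=\sum_{s\to t}(t,s,t),&
\eps(s,t,s')&=\delta_{ss'}\,(s),\\
\eta'(s)&=\sum_{s\to t}v(s,t)\,(s,t,s),&\qquad
\eps'(t,s,t')&=\delta_{tt'}\,v(s,t)^{-1}\,(t).
\end{aligned}
\end{equation}
The sums run over arrows with the color of the cup. If $A$ and $B$ have
different directions, then $[B,A]$ is the other way around a square. If they
have the same direction, then $[B,A]$ is not a path, but in that case
$B=(a,i+1)$ and its coefficient $g_{AB}$ is zero.

\subsection{The relations}

\begin{prop}\label{prop:rep}
The maps~\eqref{eq:def} satisfy {\rm(R1)--(R5)} in $\Pa$.
\end{prop}

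\begin{proof}\hfill

\noindent$\bullet$ \emph{Relations} (R1).
A zigzag multiplies an arrow $s\to t$ by $1$ or by $v(s,t)v(s,t)^{-1}$, so it is
the identity. Let $\theta$ be a matrix coefficient of $x$ or $\psi$, from a path
$p$ to a path $p'$. After a half turn, the coefficient from the reverse of $p'$
to the reverse of $p$ is $\theta$ if we use $(\eta,\eps)$, and
$\theta\,v(p)/v(p')$ if we use $(\eta',\eps')$. Here $v(p)$ is the product of
$v$ over the arrows of $p$. If $\theta\neq0$, then $p$ and $p'$ are equal or
bound a square, so $v(p)=v(p')$ by Lemma~\ref{lem:square}.

\smallskip
\noindent$\bullet$ \emph{Relations} (R2).
Let $A=(a,i)$, $B=(b,j)$, $C=(c,k)$ be successive labels of a forward path. They
are distinct because $n\geq3$. We may therefore apply the formulas for $x$ and
$\psi$ to all their orderings, whether or not these are paths; the span of the
paths is invariant.

Both $\psi x_1-x_2\psi$ and $x_1\psi-\psi x_2$ multiply $[A,B]$ by
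$(z_a-z_b)d_{AB}=\delta_{ij}$. Since $d_{BA}=-d_{AB}$, the map $\psi^2$
multiplies it by
\[
Q_{AB}:=g_{AB}g_{BA}+d_{AB}^2=Q_{ij}(z_a,z_b)\big|_{y=0}.
\]
When we expand $(\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2)[A,B,C]$, the terms in
$[C,B,A]$, $[B,C,A]$ and $[C,A,B]$ cancel. What remains is
\begin{multline*}
\Delta\cdot\bigl(g_{AB}[B,A,C]-g_{BC}[A,C,B]+(d_{AB}-d_{BC})[A,B,C]\bigr)\\
+d_{AC}(Q_{AB}-Q_{CB})[A,B,C],
\end{multline*}
with $\Delta=d_{AB}d_{BC}-d_{AC}(d_{AB}+d_{BC})$. If $i=j=k$, then $\Delta=0$
because $d_{AB}+d_{BC}=(z_a-z_c)d_{AB}d_{BC}$. Otherwise each of the three
products in $\Delta$ is zero. The last term is the right-hand side of the braid
relation.

\smallskip
\noindent$\bullet$ \emph{Relations} (R3).
Fix a color $i$ and a vertex $u$ of weight $\lambda$. Put
$I=\{a: u_a\equiv i\}$ and $J=\{b: u_b\equiv i+1\}$. The arrows of color $i$ at
$u$ are $u\to u^{+a}$ for $a\in I$ and $u^{-b}\to u$ for $b\in J$. Consider
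\[
\Phi(z)=\frac{\prod_{b\in J}(z_b-z)}{\prod_{a\in I}(z-z_a)},\qquad
\Psi(z)=-\frac1{\Phi(z)}.
\]
The definition of $v$ says precisely that
\[
v_a:=v(u,u^{+a})=\Res_{z_a}\Phi,\qquad
w_b:=v(u^{-b},u)^{-1}=\Res_{z_b}\Psi.
\]
For a rational function $f$, let $\langle f\rangle$ be the coefficient of
$z^{-1}$ in its expansion at infinity. It equals the sum of the finite residues
of $f$. Thus, for $m\geq0$, the bubbles act on the path $(u)$ by
\[
\beta_m=\sum_{a\in I}v_az_a^m=\langle z^m\Phi\rangle,\qquad
\beta'_m=\sum_{b\in J}w_bz_b^m=\langle z^m\Psi\rangle.
\]
As $|I|=\lambda_i$ and $|J|=\lambda_{i+1}$, the expansions of $\Phi$ and $\Psi$
have the leading terms required in (R3), and their product is $-1$. Hence (R3)
holds, and $\beta(z)$ and $\beta'(z)$, fake bubbles included, act at $u$ by
$\Phi$ and $\Psi$.

\smallskip
\noindent$\bullet$ \emph{Relations} (R4).
The diagonal coefficient of $\psi$ on $(u^{-b},u,u^{+a})$ is $(z_b-z_a)^{-1}$.
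So the first curl multiplies $(u^{-b},u)$, and the second multiplies
$(u,u^{+a})$, by
\[
\sum_{a\in I}\frac{v_a}{z_b-z_a}=-\Bigl\langle\frac{\Phi}{z-z_b}\Bigr\rangle
\qquad\text{and}\qquad
\sum_{b\in J}\frac{w_b}{z_b-z_a}=\Bigl\langle\frac{\Psi}{z-z_a}\Bigr\rangle,
\]
respectively. Here we used $\Phi(z_b)=0=\Psi(z_a)$. Expanding $(z-z_b)^{-1}$ and
$(z-z_a)^{-1}$ as geometric series gives the right-hand sides of (R4).

\smallskip
\noindent$\bullet$ \emph{Relations} (R5).
Write $\psi(s,u,t)=\sum_{u'}W^{s,t}_{u,u'}\,(s,u',t)$. Inserting~\eqref{eq:def}
into the definition of the sideways crossings gives
\[
\sigma(u,t,u')=\sum_sW^{s,t}_{u,u'}\,(u,s,u'),\qquad
\sigma'(u,s,u')=\sum_tW^{s,t}_{u',u}\,\frac{v(u',t)}{v(s,u)}\,(u,t,u').
\]

First let $u\neq u'$. Then the caps act by zero. A path $u\to t\leftarrow u'$ or
$u\leftarrow s\to u'$ is determined by its endpoints and is half of a unique
square. In the notation of Lemma~\ref{lem:square}, $\sigma$ and $\sigma'$
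exchange the two halves with coefficients $g_{AB}$ and $g_{BA}v(u',t)/v(s,u)$.
By that lemma they are inverse to each other.

Now let $u=u'$. There are no paths unless $i=j$, and then they are
$p_a=(u,u^{+a},u)$ for $a\in I$ and $p'_b=(u,u^{-b},u)$ for $b\in J$. We have
\[
\sigma p_a=\sum_{b\in J}\frac{1}{z_b-z_a}\,p'_b,\qquad
\sigma'p'_b=\sum_{a\in I}\frac{v_aw_b}{z_b-z_a}\,p_a.
\]
The coefficient from $p_a$ to $p_c$ of the first sum in (R5) is
\[
v_c\Bigl\langle\frac{\Psi}{(z-z_a)(z-z_c)}\Bigr\rangle
=\sum_{b\in J}\frac{v_cw_b}{(z_b-z_a)(z_b-z_c)}-\delta_{ac}.
\]
Indeed, $\Psi$ has simple zeros at $z_a$ and $z_c$, so the only pole besides the
$z_b$ occurs when $a=c$, and it has residue $-1/v_a$. The right-hand side is the
corresponding coefficient of $\sigma'\sigma-1$. In the same way, the coefficient
from $p'_b$ to $p'_c$ of the second sum is
\[
w_b\Bigl\langle\frac{\Phi}{(z-z_b)(z-z_c)}\Bigr\rangle
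=\sum_{a\in I}\frac{v_aw_b}{(z_b-z_a)(z_c-z_a)}-\delta_{bc},
\]
which is the corresponding coefficient of $\sigma\sigma'-1$.
\end{proof}

\begin{cor}\label{cor:D}
For all $s,t\in\Z^r$ there is an additive map
\[
D_{s,t}\colon K_0(\Kar\Scat(n,r)_{[y]})\to\Z
\]
such that $D_{s,t}(q\kappa)=D_{s,t}(\kappa)$ for every class $\kappa$, and
$D_{s,t}[X]=\dim P_{s,t}(X)$ for every word $X$.
\end{cor}

\begin{proof}
If $\lambda\notin\Lambda(n,r)$, no vertex has weight $\lambda$, so the identity
of $\onel$ is zero in $\Pa$. By Proposition~\ref{prop:rep}, $P_{s,t}$ is
therefore a linear functor from each hom-category of $\Scat(n,r)_{[y]}$ to
finite-dimensional vector spaces, with grading shifts ignored. Idempotent linear
maps split, so this functor extends to the Karoubi envelope. Take dimensions.
\end{proof}

\section{The Grothendieck group of $\Scat(n,r)_{[y]}$}\label{sec:K0}

The passage from Theorem~\ref{thm:KL} to the quotient is a standard
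Krull--Schmidt argument, as in~\cite{MSV13,MT13}. We include it.

\begin{lem}\label{lem:surj}
The $\Z[q,q^{-1}]$-module $K_0(\Kar\Scat(n,r)_{[y]})$ is free, and setting $y=0$
identifies it with $K_0(\Kar\Scat(n,r))$. The natural map from $K_0(\Kar\U)$ to
the latter is surjective.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:KL}(a), the hom-categories of all three Karoubi envelopes
are Krull--Schmidt. A non-zero $1$-morphism is not isomorphic to a proper shift
of itself, since it would then have invertible endomorphisms of arbitrarily
negative degree. This proves freeness.

Let $\pi$ be either of the quotient maps
$\U\to\Scat(n,r)\leftarrow\Scat(n,r)_{[y]}$, extended to Karoubi envelopes. It
is full. If $M$ is indecomposable, then $\operatorname{End}(\pi M)$ is a
quotient of a local algebra, so $\pi M$ is indecomposable or zero. Every
indecomposable in the target is a summand of a shifted word, and hence is
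isomorphic to such a $\pi M$. So both maps are surjective on $K_0$.

An endomorphism killed by the second map has the form $y\theta$ with
$\deg\theta=-2$, so it is nilpotent by Theorem~\ref{thm:KL}(a). Thus this map
kills no indecomposable. Moreover, if $\pi f$ and $\pi f'$ are inverse to each
other, then $1-ff'$ and $1-f'f$ are nilpotent, so $f$ is invertible. Hence the
second map is bijective on isomorphism classes of indecomposables.
\end{proof}

\begin{thm}[Mackaay--Thiel]\label{thm:main}
For $3\leq r<n$, the assignments $1_\lambda\mapsto[\onel]$,
$E_i1_\lambda\mapsto[\E_i\onel]$ and $F_i1_\lambda\mapsto[\F_i\onel]$ define an
isomorphism of $\Q(q)$-algebras
\[
\gamma\colon\SD(n,r)\to\Kq(\Kar\Scat(n,r)_{[y]}).
\]
The same holds with $\Scat(n,r)$ in place of $\Scat(n,r)_{[y]}$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:surj} the two statements are equivalent. That lemma and
Theorems~\ref{thm:DG}(b) and~\ref{thm:KL}(b) show that $\gamma$ is well-defined
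and surjective.

Since $K_0=K_0(\Kar\Scat(n,r)_{[y]})$ is free, it embeds in $\Kq$. The elements
$T_t$ of Lemma~\ref{lem:basis} are integral, so $\gamma(T_t)$ lies in $K_0$. By
Corollary~\ref{cor:D} and~\eqref{eq:count}, $D_{s,o}(\gamma(T_t))$ is the
coefficient of $e_s$ in $T_te_o=e_t$, evaluated at $q=1$. That is,
\[
D_{s,o}(\gamma(T_t))=\delta_{st}.
\]

Suppose that $\ker\gamma\neq0$. By Lemmas~\ref{lem:corner} and~\ref{lem:basis},
the kernel contains a non-zero finite sum $\sum_tf_tT_t$ with $f_t\in\Q(q)$.
After clearing denominators and dividing by a power of $q-1$, we may assume that
all $f_t$ lie in $\Z[q]$ and that $f_s(1)\neq0$ for some $s$. But then
\[
0=D_{s,o}\Bigl(\sum_tf_t\,\gamma(T_t)\Bigr)=f_s(1),
\]
a contradiction.
\end{proof}

\begin{cor}
The monoidal category $\Kar\Scat(n,r)_{[y]}((1^r),(1^r))$ categorifies the
extended affine Hecke algebra $\He$.
\end{cor}

\begin{proof}
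Restrict $\gamma$ to $1_r\SD(n,r)1_r$, which is isomorphic to $\He$ by
Theorem~\ref{thm:DG}(a).
\end{proof}

\begin{rem}
The bimodules of~\cite{MT13} need the variable $y$, because at $y=0$ the
translations in the extended affine Weyl group act trivially on the polynomial
ring. We can afford to send $y$ to zero because translations are recorded by the
endpoints of a path, which every $2$-morphism preserves.
\end{rem}

\end{document}
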